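\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}[section]
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ap}{\alpha}

\begin{document}

\title{On the existence of ergodic automorphisms in ergodic actions of
nilpotent and other groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Ga$ be a finitely generated virtually nilpotent group of automorphisms
of a compact metrizable group $K$, and let $Z(\Ga)$ be its centralizer.  We
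prove that if $\Ga$ is ergodic and $\Ga Z(\Ga)$ has finite width, a condition
weaker than the descending chain condition (DCC), then $\Ga$ contains an
ergodic automorphism.  For nilpotent $\Ga$ we bound its word length sharply.
This extends a theorem of Raja on commuting automorphisms.  Among finitely
generated linear or solvable groups, the result holds only for the virtually
nilpotent ones.  On the other hand, we show that its DCC form holds for
$\Alt(\Z)\rtimes\Z$, so this form does not characterize virtual nilpotency.
\end{abstract}

\section{Introduction}

Throughout, compact groups are metrizable and groups act on them by continuous
automorphisms.  Ergodicity refers to Haar measure, and an automorphism is
ergodic if the cyclic group it generates is ergodic.  A group that contains an
ergodic automorphism is ergodic.  This article is about the converse, the study
of which began in \cite{Be}.

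\medskip
\noindent{\bf Berend's Theorem:} If $K$ is a compact connected abelian group of
finite dimension, then every ergodic commutative semigroup of epimorphisms of
$K$ has an ergodic element.
\medskip

For the same groups $K$, Raja \cite{Ra1} obtained this conclusion for nilpotent
groups of automorphisms.  Bergelson and Gorodnik \cite{BG} obtained it for
solvable groups under the stronger assumption of hereditary ergodicity.  On
general compact groups some finiteness assumption is needed, as the following
version of Example 1.2 of \cite{Ra2} shows.

\begin{example}\label{e1}
Let $\tau$ be an ergodic automorphism of a non-trivial compact group $M$.  Take
one copy of $M$ for each non-zero homomorphism $\phi\colon\Z^2\to\Z$, and let
$\ap\in\Z^2$ act on this copy by $\tau^{\phi(\ap)}$.  The action on the product
is ergodic, but each $\ap$ acts trivially on some factor.
\end{example}

\begin{definition}
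A group acting on $K$ has DCC if every decreasing sequence of closed invariant
subgroups of $K$ is eventually constant.  As in \cite{Ra2}, the center $Z(\Ga)$
of an action of $\Ga$ on $K$ is the group of all automorphisms of $K$ that
commute with the action.
\end{definition}

Schmidt \cite{Sc} proved that an ergodic $\Z^d$-action with DCC on a compact
abelian group contains an ergodic automorphism.  Raja (Theorem 4.1 of
\cite{Ra2}) proved this on every compact group, assuming only that the center
of the action has DCC.  To our knowledge this is the strongest earlier result
for general compact groups.  Its proof multiplies a given element $\beta$ by a
high power of an ergodic element $\ap$.  That step fails in nilpotent groups,
even when $\ap$ is central.

\begin{example}
The discrete Heisenberg group acts on $\Z[x^{\pm1},q^{\pm1}]$ through
multiplication by $x$, multiplication $\ap$ by $q$, and
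$\beta\colon f(x,q)\mapsto f(qx,q)$.  The dual action has DCC and $\ap$ is
ergodic.  But $\ap^i\beta$ fixes $x^{-i}$, so no $\ap^i\beta$ is ergodic.
\end{example}

We use a condition that excludes only products like the one in
Example \ref{e1}.

\begin{definition}
The {\it width} of a group $\Lambda$ acting on $K$ is the supremum of the
integers $m$ for which there are proper closed normal $\Lambda$-invariant
subgroups $N_1,\dots,N_m$ such that $K\to\prod K/N_i$ is onto.
\end{definition}

If either $\Ga$ or $Z(\Ga)$ has DCC, then $\Ga Z(\Ga)$ has finite width.  Our
main result, Theorem \ref{main}, says that a finitely generated virtually
nilpotent ergodic group $\Ga$ contains an ergodic automorphism whenever
$\Ga Z(\Ga)$ has finite width $w$.  If $\Ga$ is nilpotent, its non-ergodic
elements lie in the kernels of at most $w$ non-zero homomorphisms $\Ga\to\Z$,
and in any generating set some positive word of length at most $w$ is ergodic.
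Both bounds are sharp.

It is then natural to ask whether the virtually nilpotent groups are the only
finitely generated groups for which the theorems of Schmidt and Raja hold.
Particular ergodic groups without ergodic elements appear in \cite{Be} and
\cite{BG}.  We show in Theorem \ref{lin} that Raja's theorem fails for every
finitely generated linear or solvable group that is not virtually nilpotent.
For polycyclic groups of this kind it fails on a torus, so Schmidt's theorem
fails too.  Nevertheless the answer is negative.  In Theorem \ref{alt} we prove
both theorems for a two-generator group that contains an infinite simple group.

\section{Ergodic actions}

In this section we reduce ergodicity on a compact group $K$ to a question about
one module and one permutation action.  We use Berend's criterion (Theorem 2.1
of \cite{Be}): a group is ergodic on $K$ if and only if it has no finite orbit
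on the classes of non-trivial irreducible unitary representations of $K$.  In
particular, ergodicity passes to subgroups of finite index.

Let $A=A(K)$ be the group of continuous homomorphisms from $K$ to the circle,
written additively.  Its dual $\hat A$ is the largest abelian quotient of $K$.
Let $X=X(K)$ be the set of closed normal subgroups $N$ for which $K/N$ is a
non-abelian simple Lie group, either finite or connected with trivial center.
Such a group $K/N$ has finite outer automorphism group.

If $K$ is non-trivial, then $A\neq0$ or $X\neq\emptyset$.  Indeed, $K$ has a
non-trivial Lie quotient, hence one that is finite or connected, and for these
groups the assertion is standard.

\begin{lemma}\label{onto}
The natural map $K\to\hat A\times\prod_{N\in X}K/N$ is onto.
\end{lemma}

\begin{proof}
By compactness it suffices to treat finitely many factors.  Suppose $K$ maps
onto $P=\hat A\times K/N_1\times\dots\times K/N_r$ with kernel $D$, and let
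$N\in X$ differ from all $N_i$.  We need $DN=K$.  If this fails, then
$D\subset N$, so $K/N$ is a quotient of $P$.  The images of the factors of $P$
are commuting normal subgroups generating $K/N$.  Hence exactly one of them is
non-trivial, and it is not the image of $\hat A$.  Thus $N$ contains some
$N_i$, and $N=N_i$, a contradiction.
\end{proof}

\begin{lemma}\label{crit}
A group $H$ is ergodic on $K$ if and only if it has no finite orbit in
$A\setminus\{0\}$ and no finite orbit in $X$.
\end{lemma}

\begin{proof}
A finite orbit in $A\setminus\{0\}$ violates Berend's criterion.  If $N\in X$
has finite orbit, then a subgroup of finite index acts on $K/N$ by inner
automorphisms, and the criterion is again violated.

Conversely, suppose a subgroup $H_0$ of finite index fixes the class of a
non-trivial irreducible representation $\pi$.  Then $H_0$ preserves $\ker\pi$
and acts on the Lie group $Q=\pi(K)$ through its normalizer in the unitary
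group.  This normalizer is compact, so its orbits in the discrete group $A(Q)$
are finite.  Also $X(Q)$ is finite by Lemma \ref{onto}.  One of
$A(Q)\setminus\{0\}$ and $X(Q)$ is non-empty, and pulling back to $K$ gives the
required finite orbit.
\end{proof}

Recall that a Noetherian module has finite uniform dimension: there is a bound
on the number of non-zero submodules whose sum is direct (cf. Section 6 of
\cite{La}).

\begin{lemma}\label{width}
If a group $\Lambda$ has DCC on $K$, then it has finitely many orbits in $X$
and has finite width.
\end{lemma}

\begin{proof}
By duality $A$ is a Noetherian $\Z[\Lambda]$-module, say of uniform dimension
$u$.  By Lemma \ref{onto}, infinitely many orbits in $X$ would give an infinite
decreasing sequence of closed normal invariant subgroups.  So the number $r$ of
orbits is finite.

Let $N_1,\dots,N_m$ be as in the definition of width.  The sum of the
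submodules $A(K/N_i)$ of $A$ is direct, and the invariant subsets $X(K/N_i)$ of
$X$ are pairwise disjoint.  For each $i$ we have $A(K/N_i)\ne0$ or
$X(K/N_i)\ne\emptyset$.  Hence $m\le u+r$.
\end{proof}

\section{Nilpotent actions}

In this section we show that distinct maximal non-ergodic subgroups of a
finitely generated nilpotent group give independent quotients of $K$.  This is
an algebraic counterpart of Leibman's orthogonal decomposition for unitary
actions of nilpotent groups \cite{Le}, which we do not use.

If a group $H$ acts on a module or a set $Y$, we write $Y_H$ for the set of
elements with finite $H$-orbit.

\begin{lemma}\label{direct}
Let $G$ be a nilpotent group and $A$ be a $\Z[G]$-module.  Let $\cH$ be a
family of subgroups, closed under conjugation, such that $A_H\cap A_{H'}=0$
for distinct $H,H'\in\cH$.  Then the sum $\sum_{H\in\cH}A_H$ is direct.
\end{lemma}

\begin{proof}
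Let $D$ be the external direct sum of the $A_H$.  It is a $G$-module in which
$g$ carries the summand $A_H$ to the summand $A_{gHg^{-1}}$.

We first note that if $d\in D$ has finite $H$-orbit, with $H\in\cH$, then $d$
lies in the summand $A_H$.  Indeed, if $a\in A$ is a component of $d$ and
$h\in H$, then $ha$ is a component of $hd$.  So every component of $d$ has
finite $H$-orbit in $A$, and those indexed by $H'\ne H$ vanish.

Let $1=Z_0\subset Z_1\subset\dots\subset Z_c=G$ be the upper central series.
For a subgroup $P$, let $D(k,P)$ be the sum of the summands $A_H$ with
$HZ_k=P$.  It is invariant under the normalizer of $P$.  We claim that every
non-zero $P$-submodule of $D(k,P)$ meets some summand non-trivially.

This is clear for $k=0$.  Assume it for $k$, and let $U$ be a non-zero
$N$-submodule of $D(k+1,N)$.  We have
$$D(k+1,N)=\bigoplus_P D(k,P),$$
where $P\supset Z_k$ and $PZ_{k+1}=N$.  Each such $P$ is normal in $N$, because
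$[Z_{k+1},G]\subset Z_k$.  So this is a decomposition into $N$-modules.

Choose $0\ne u\in U$ with the fewest non-zero components in this decomposition,
and let $P$ index one of them.  By minimality, the projection
$\Z[N]u\to D(k,P)$ is injective.  By induction its image contains a non-zero
element of a summand $A_H$ with $H\subset P$.  Since the projection is injective
and $N$-equivariant, the preimage of this element has finite $H$-orbit.  It
therefore lies in the summand $A_H$, which proves the claim.

Finally $D=D(c,G)$.  The kernel of the summation map $D\to A$ is a
$G$-submodule meeting every summand trivially, so it is zero.
\end{proof}

We need three standard facts on a finitely generated nilpotent group $G$ (cf.
Chapters 1 and 2 of \cite{LR}).
\begin{enumerate}
\item[(N1)] Increasing sequences of subgroups are eventually constant.
\item[(N2)] For any subgroup $S$, the elements having a positive power in $S$
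form a subgroup $\sqrt S$, in which $S$ has finite index.
\item[(N3)] Every subgroup of infinite index lies in the kernel of a non-zero
homomorphism $G\to\Z$.
\end{enumerate}

\begin{proposition}\label{prod}
Let $G$ be a finitely generated nilpotent group of automorphisms of a compact
group $K$, and let $\cH$ be the set of its maximal non-ergodic subgroups.  For
$H\in\cH$ let $N_H$ be the intersection of the members of $X_H$ and the kernels
of the members of $A_H$.  Then $N_H\ne K$, and
$K\to\prod_{H\in\cH}K/N_H$ is onto.
\end{proposition}

\begin{proof}
Lemma \ref{crit} gives $N_H\neq K$.  Suppose an element of $A\setminus\{0\}$ or
of $X$, with stabilizer $S$ in $G$, has finite orbits under both $H$ and $H'$
in $\cH$.  Then $H$ and $H'$ lie in $\sqrt S$, which is non-ergodic by (N2) and
Lemma \ref{crit}.  Hence $H=H'$.

Thus the sets $X_H$ are pairwise disjoint, and by Lemma \ref{direct} the sum of
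the $A_H$ is direct.  By duality $\hat A$ maps onto $\prod_H\widehat{A_H}$.  By
Lemma \ref{onto}, $K$ maps onto
$$\prod_{H\in\cH}\Big(\widehat{A_H}\times\prod_{N\in X_H}K/N\Big),$$
and $N_H$ is the kernel of the component indexed by $H$.
\end{proof}

\section{Berend's Theorem}

\begin{theorem}\label{main}
Let $K$ be a non-trivial compact group.  Let $\Ga$ be a finitely generated
group of automorphisms of $K$ with a nilpotent normal subgroup $G$ of finite
index.  Suppose $\Ga Z(\Ga)$ has finite width $w$; this holds if $\Ga$,
$Z(\Ga)$ or $\Ga Z(\Ga)$ has DCC.
\begin{enumerate}
\item[(1)] There are subgroups $H_1,\dots,H_m$ of $G$, with $m\le w$, such that
a subgroup of $G$ is non-ergodic if and only if it is conjugate in $\Ga$ to a
subgroup of some $H_k$.
\item[(2)] If $\Ga$ is ergodic, then it contains an ergodic automorphism.
\item[(3)] If $\Ga$ is ergodic and nilpotent, then its non-ergodic elements lie
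in the union of the kernels of at most $w$ non-zero homomorphisms $\Ga\to\Z$.
If $\ap_1,\dots,\ap_n$ generate $\Ga$, then $\ap_1^{i_1}\cdots\ap_n^{i_n}$ is
ergodic for some $i_j\ge0$ with $\sum i_j\le w$, and for some $i_j\geq 1$ with
$\sum i_j\le w+n$.
\end{enumerate}
\end{theorem}

\begin{proof}
DCC passes to larger groups, so the assertion on DCC follows from
Lemma \ref{width}.

Apply Proposition \ref{prod} to $G$.  For a $\Ga$-conjugacy class $C$ in $\cH$,
the proper closed normal subgroup $N_C=\bigcap_{H\in C}N_H$ is invariant under
$\Ga Z(\Ga)$, and $K$ maps onto $\prod_CK/N_C$.  So there are at most $w$
classes.  By (N1) every non-ergodic subgroup of $G$ lies in a member of $\cH$.
This proves (1).

Suppose $\Ga$ is ergodic.  Then every $H\in\cH$ has infinite index in $G$.
Since $\cH$ consists of finitely many $G$-conjugacy classes, (N3) gives
non-zero homomorphisms $\phi_1,\dots,\phi_r\colon G\to\Z$ whose kernels cover
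the non-ergodic elements of $G$.  If $G=\Ga$ we may take $r\le w$.

Let $\ap_1,\dots,\ap_n$ generate $G$.  The polynomial
$$f(i_1,\dots,i_n)=\prod_{k=1}^r\phi_k(\ap_1^{i_1}\cdots\ap_n^{i_n})
=\prod_{k=1}^r\sum_{j=1}^n i_j\phi_k(\ap_j)$$
is non-zero and homogeneous of degree $r$.  Let $i_1^{d_1}\cdots i_n^{d_n}$ be
a monomial occurring in it.  Taking $d_j$ differences in the $j$-th variable,
for every $j$, turns $f$ into a non-zero constant.  So $f$ does not vanish
identically on any translate of the box $\prod_j\{0,\dots,d_j\}$.  As
$\sum d_j=r$, this proves (2) and (3).
\end{proof}

The bounds in Theorem \ref{main} are sharp, and its hypothesis is weaker than
that of \cite{Ra2} even for $\Z^2$.

\begin{example}
Let the $j$-th generator of $\Z^w$ shift the $j$-th factor of
$((\Z/2\Z)^{\Z})^w$ and fix the others.  The dual module has uniform dimension
$w$, so the width is at most $w$.  An element is ergodic exactly when all its
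$w$ coordinates are non-zero.  Hence $w$ subgroups, $w$ homomorphisms and word
length $w$ are all needed.
\end{example}

\begin{example}
Let $B=\F_2[x^{\pm1},y^{\pm1}]$ and $f=1+x+y$, and let $\Ga=\Z^2$ act on the
dual of $B[1/f]/B$.  Every non-zero submodule meets $f^{-1}B/B\simeq B/fB$,
and $B/fB$ is a domain in which $x$ has infinite order.  So the action is
ergodic and has width one.  The kernels of the powers of $f$ are
$Z(\Ga)$-invariant and strictly increasing, so $Z(\Ga)$ does not have DCC.
\end{example}

\begin{corollary}
Let $\Ga$ be a finitely generated nilpotent group of automorphisms of a compact
abelian group $K$.
\begin{enumerate}
\item[(1)] If $K$ is connected of dimension $d$ and $\Ga$ is ergodic, then in
any generating set some positive word of length at most $d$ is ergodic.
\item[(2)] If $A(K)$ is a finitely generated $\Z[\Ga]$-module and $\Ga$ is
ergodic, then $\Ga$ contains an ergodic automorphism.
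\item[(3)] If $K$ is connected and the action is expansive, then $\Ga$ contains
an ergodic automorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) the width is at most $d$.  In (2) the action has DCC, since $\Z[\Ga]$ is
Noetherian by Hall's theorem (cf. Chapter 4 of \cite{LR}).  In (3)
expansiveness implies that $A(K)$ is finitely generated, and the action is
ergodic by Theorem 1.1 of \cite{Bh}.
\end{proof}

\section{Linear groups and solvable groups}

We now show that within these two classes Theorem \ref{main} covers every group
that it can.  From here on actions need not be faithful.

\begin{theorem}\label{lin}
Let $\Ga$ be a finitely generated group that is linear over a field or
virtually solvable.  The following are equivalent:
\begin{enumerate}
\item[(1)] $\Ga$ is virtually nilpotent;
\item[(2)] every ergodic action of $\Ga$ in which $\Ga Z(\Ga)$ has finite width
contains an ergodic automorphism;
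\item[(3)] every ergodic action of $\Ga$ on a compact abelian group in which
$Z(\Ga)$ has DCC contains an ergodic automorphism.
\end{enumerate}
If $\Ga$ embeds in some $GL_n(\Z)$, in particular if it is virtually
polycyclic, these are also equivalent to:
\begin{enumerate}
\item[(4)] every ergodic action of $\Ga$ on a torus contains an ergodic
automorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} and Lemma \ref{width} show that (1) implies (2), and that
(2) implies (3) and (4).  Suppose $\Ga$ is not virtually nilpotent.

There is a representation $\Ga\to GL_n(\F)$, over a countable field, whose
image is not virtually nilpotent.  This is clear in the linear case.  In the
virtually solvable case, a theorem of Groves gives a homomorphism from a
subgroup of finite index to the affine group of a field, with image not
virtually nilpotent (cf. Theorem 1.6 and Sections 4 and 5 of \cite{Br}).  We
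induce it to $\Ga$.

Let $\bf G$ be the identity component of the Zariski closure of the image, over
the algebraic closure of $\F$.  Let $\Ga_0$ be the preimage of $\bf G$, a
normal subgroup of finite index.  Then $\bf G$ is not nilpotent, so a maximal
torus $T$ of $\bf G$ is not central (cf. Section 11 of \cite{Bo}).

Let $\Ga$ act on $V=M_n(\F)$ by conjugation.  Let $V_0$ be the invariant
subspace of vectors killed by a power of the augmentation ideal of $\Ga_0$, and
put $W=V/V_0$.  Then $\Ga_0$ fixes no non-zero vector of $W$.  Every subgroup
of finite index in $\Ga_0$ has dense image in $\bf G$.  Hence $\Ga$ has no
finite orbit in $W\setminus\{0\}$.

Extend scalars to the algebraic closure.  We claim that $T$ fixes a non-zero
vector of $W$.  Otherwise $V^T\subset V_0$.  Equality then holds, because
$\bf G$ acts unipotently on $V_0$.  So $\bf G$ normalizes the algebra $V^T$,
which is the product of the endomorphism algebras of the weight spaces of $T$.
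Being connected, $\bf G$ fixes its finitely many central idempotents.  Their
span contains $T$, so $T$ is central, a contradiction.

Every semisimple element of $\bf G$ is conjugate into $T$.  By the Jordan
decomposition, every element of $\Ga_0$ has the eigenvalue $1$ on $W$, and so
has a non-zero fixed vector over $\F$.  Thus $\Ga$ is ergodic on the dual of
the discrete group $W$, and none of its elements is.  As in Theorem 5.1 of
\cite{Ra2}, $Z(\Ga)$ has DCC because it contains the non-zero scalars.  So (3)
fails.

If $\Ga\subset GL_n(\Z)$, take $\F={\mathbb Q}$ and replace $W$ by the image of
$M_n(\Z)$.  Its dual is a torus, so (4) fails.  Virtually polycyclic groups
embed in some $GL_n(\Z)$ by the Auslander--Swan theorem (cf. Chapter 3 of
\cite{LR}).
\end{proof}

\section{A group of permutations}

For $Y\subset\Z$ let $\Alt\,Y$ be the group of even permutations of $\Z$ with
finite support contained in $Y$.  In this section
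$$L=\Alt\,\Z,\qquad t(i)=i+1,\qquad \Ga=L\rtimes\langle t\rangle .$$
The group $L$ is infinite and simple, and $\Ga$ is generated by $t$ and
$\tau=(0\;1\;2)$.

\begin{theorem}\label{alt}
Suppose $\Ga$ acts ergodically on a compact group $K$.  If either $\Ga$ or
$Z(\Ga)$ has DCC, then some element of $\Ga$ is ergodic on $K$.
\end{theorem}

The group $\Ga$ has index two in Houghton's group $H_2$.  A related statement
about permutation actions is Cox's theorem that $H_2$ is invariably generated
\cite{Co}.  Our proof uses annihilators at the two ends of $\Z$ in the way that
associated primes are used in \cite{Sc}.

\subsection{Special elements}

Let $R=\Z[L]$ and let $I$ be its augmentation ideal.  Since $L$ is perfect,
$I^2=I$.  For $x\in R$ we write $x_j=t^jxt^{-j}$.  We say that $x$ is supported
in $Y$ if $x\in\Z[\Alt\,Y]$.  Elements supported in disjoint sets commute.

Put $a=\tau-1$.  If $Y$ is an interval, then $\Alt\,Y$ is generated by the
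$\tau_j$ it contains.  So an element of $I$ supported in $Y$ lies in the left
ideal generated by the $a_j$ supported in $Y$.

Call $\ga\in\Ga$ {\it special} if $\ga=st^n$ with $n\ge1$ and
$s\in\Alt[0,n)$.  Such an element maps each block $[jn,(j+1)n)$ onto the next.
For $N\ge1$,
$$\ga^N=\Sigma(N)t^{nN},\qquad \Sigma(N)=s\,s_n\cdots s_{(N-1)n},$$
so positive powers of special elements are special.  We also have
\begin{equation}\label{shift}
\begin{aligned}
\ga x\ga^{-1}&=x_n &&\text{if $x$ is supported in }[0,\infty),\\
\ga^{-1}x\ga&=x_{-n} &&\text{if $x$ is supported in }(-\infty,0).
\end{aligned}
\end{equation}
A vector in a $\Ga$-module is {\it special} if some special element fixes it.
The main step towards Theorem \ref{alt} is the following.

\begin{proposition}\label{key}
For every Noetherian $\Z[\Ga]$-module $M$ there is a special $\ga$ such that
every vector of $M$ with finite $\ga$-orbit is fixed by $L$.
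\end{proposition}

We shall find $\ga$ by prescribing finitely many patterns in $s$.  A
{\it requirement} is a triple $(g,b,F)$ with $b\geq1$, $g\in\Alt[0,b)$ and
$F\subset\Z$ infinite.  A special element $st^n$ {\it satisfies} it if there is
a set $Q=Q+n$, meeting every translate of $F$, such that
\begin{equation}\label{pattern}
\Sigma(N)\in \Alt(-\infty,c)\cdot g_c\cdot\Alt[c+b,\infty)
\end{equation}
for all $N\geq1$ and $c\in Q\cap[0,nN)$.

\begin{lemma}\label{layout}
Any finite set of requirements is satisfied by a single special element.
\end{lemma}

\begin{proof}
Increasing $b$ strengthens a requirement, so we may write the requirements as
$(g^{(i)},b,F_i)$, $1\le i\le m$.  For a non-empty open arc $O\subset\R/\Z$,
the set of $\xi$ such that $F_i\xi$ meets $O$ is open and dense.  By Baire's
theorem there is an irrational $\xi$ for which every $F_i\xi$ is dense.

Choose small open arcs $O_i$ around the points $ib\xi$, so that the arcs
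$O_i+k\xi$, $1\leq i\leq m$, $0\le k<b$, have pairwise disjoint closures not
containing $0$.  For each $i$, finitely many of the arcs $O_i-j\xi$, $j\in F_i$,
cover the circle.  These properties survive a small change of $\xi$, so we may
take $\xi$ rational, say with denominator $n$.

Put $Q_i=\{c\in\Z\mid c\xi\in O_i\}$.  Then $Q_i=Q_i+n$, and $Q_i$ meets every
translate of $F_i$.  The intervals $[c,c+b)$, taken over all $i$ and all
$c\in Q_i$, are pairwise disjoint and contain no multiple of $n$.  We take $s$
to be the product of all the $g^{(i)}_c$ with $c\in Q_i\cap[0,n)$.
\end{proof}

\subsection{Noetherian modules}

We regard $I$ as a $\Ga$-module, with $L$ acting by left multiplication and $t$
by conjugation.  For a vector $u$ in a $\Ga$-module put
$$J^{\pm}(u)=\{x\in I\mid x_{\pm j}u=0\text{ for all large }j\}.$$
These are submodules of $I$.  Any given element of $L$ commutes with $x_j$ for
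large $|j|$.  It follows that $J^\pm(u)\supset\bigcap J^\pm(u_i)$ whenever $u$
lies in the submodule generated by $u_1,\dots,u_r$.

Let $\Ga_n=L\rtimes\langle t^n\rangle$.  We use the fact that a Noetherian
$\Z[\Ga]$-module remains Noetherian over any normal subgroup of finite index,
such as $\Ga_n$ (cf. \cite{Wi} and \cite{FJ}).

\begin{lemma}\label{acc}
If $v$ is a special vector in a Noetherian module $M$, then $I/J^\pm(v)$ is
Noetherian.
\end{lemma}

\begin{proof}
Let the special element $\ga=st^n$ fix $v$, and fix a sign.  By (\ref{shift}),
$\ga^{-j}x_{jn}\ga^j$ takes a constant value $\theta(x)$ for $j$ near
$\pm\infty$.  The map $\theta$ is an automorphism of $L$ and of $R$; its
inverse sends $x$ to the eventual value of $(\ga^jx\ga^{-j})_{-jn}$.  Moreover
$\theta(x_n)=\ga\theta(x)\ga^{-1}$.

Define $\psi\colon I\to M$ by $\psi(x)=\theta(x)v$.  Then
$\psi(\sigma x)=\theta(\sigma)\psi(x)$ for $\sigma\in L$, and
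$\psi(x_n)=\ga\psi(x)$.  Since $\langle L,\ga\rangle=\Ga_n$, the map $\psi$
sends $\Ga_n$-submodules to $\Ga_n$-submodules.  Hence $I/\ker\psi$ is
Noetherian over $\Ga_n$.  Finally, $x\in J^\pm(v)$ if and only if
$x_c\in\ker\psi$ for $0\le c<n$.  So $I/J^\pm(v)$ embeds in a direct sum of
$n$ Noetherian $\Ga_n$-modules.
\end{proof}

In the next three lemmas we assume the following.
\begin{itemize}
\item $M$ is a Noetherian module generated by special vectors.
\item $U$ is a submodule, and $J^\pm(u)=P^\pm$ is independent of
$u\in U\setminus\{0\}$.
\item The set $V$ of special vectors $v\in M$ with $0\ne Iv\subset U$ is
non-empty.
\end{itemize}
For $v\in V$ we have $J^\pm(v)\subset P^\pm$, since the submodule generated by
$v$ meets $U$ non-trivially.

\begin{lemma}\label{ends}
Suppose $P^-\ne I$.  If $v\in V$ and $x\in P^+$ is supported in $[0,\infty)$,
then $xv=0$.  Moreover, $P^+=I$ if and only if $P^-=I$, without any assumption
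on $P^-$.
\end{lemma}

\begin{proof}
Let the special element $\ga=st^n$ fix $v$, and let $y\in I$ be supported in
$(-\infty,0)$.  As $yv\in U$, we have $x_{jn}yv=0$ for large $j$.  Applying
$\ga^{-j}$ and (\ref{shift}) gives $y_{-jn}xv=0$ for large $j$.  Since $y$ is
arbitrary, $J^-(xv)=I\neq P^-$.  But $xv\in U$, so $xv=0$.

If also $P^+=I$, then $v$ is killed by every element of $I$ supported in
$[0,\infty)$.  Every element of $I$ is conjugate to such an element by a power
of $\ga$.  So $Iv=0$, a contradiction.  Thus $P^-\ne I$ implies $P^+\neq I$.
The same argument with the two ends exchanged gives the converse.
\end{proof}

\begin{lemma}\label{caseA}
Suppose $P^+\ne I$.  Then there is a requirement such that no special element
satisfying it has a finite orbit through a vector of $V$.
\end{lemma}

\begin{proof}
Let $J=\bigcap_{u\in M}J^-(u)$.  Finitely many special vectors generate $M$, so
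$I/J$ is Noetherian by Lemma \ref{acc}.

\smallskip
{\it Step 1: if $y,z\in I\setminus P^+$, then $zy_j\notin P^+$ for infinitely
many $j>0$.}
Take $v\in V$.  As $z\notin J^+(v)$, there is $c$ such that $z_c$ is supported
in $[0,\infty)$ and $z_cv\ne0$.  This vector lies in $U$, so
$y_{c+j}z_cv\neq0$ for infinitely many $j>0$.  For large $j$ the two factors
commute and are supported in $[0,\infty)$.  Lemma \ref{ends} then gives
$(zy_j)_c\notin P^+$.

\smallskip
{\it Step 2: there are $e,f\in I\setminus P^+$ with $ef=0$.}
Since $L$ is generated by involutions, $e=\sigma-1\notin P^+$ for some
involution $\sigma$.  If $(\sigma+1)I\subset P^+$, then $\sigma$ acts as $-1$
on $I/P^+$, so its commutators with elements of $L$ act trivially.  By
simplicity $L$ acts trivially, whence $I=I^2\subset P^+$, which is false.  So
we may choose $f\in(\sigma+1)I\setminus P^+$.

\smallskip
{\it Step 3: there are $x\in J$ and $g\in L$ with $gxg^{-1}\notin P^+$.}
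Otherwise the left ideal $P^+$ contains the two-sided ideal $RJR$.  After a
translation, $e$ and $f$ are supported in some interval $[0,l)$.  Since $I/J$
is Noetherian over $\Ga_l$, there are $k,m\ge1$ such that
$$e\,e_{kl}\in J+\sum_{0<k'<k}\ \sum_{|j|\le m}R\,e_{jl}\,e_{(j+k')l}.$$
Let $h$ be the product of the $f_{il}$ with $|i|\le m+k$ and $i\ne0,k$.  Each
generator $e_{jl}e_{(j+k')l}$ in the sum has a factor $e_{il}$ with $i\ne0,k$,
so it is killed by right multiplication by $h$.  Hence $e\,e_{kl}h\in RJR$.

Consider any product of the same numbers of translates of $e$ and of $f$, whose
intervals of length $l$ are pairwise disjoint.  It is conjugate under $L$ to
$e\,e_{kl}h$, so it lies in $RJR\subset P^+$.  But repeated use of Step 1 gives
such a product outside $P^+$.  This contradiction proves Step 3.

\smallskip
{\it Step 4: the requirement.}
Translate $x$ and $g$ so that both are supported in an interval $[0,b)$, and
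put $y=gxg^{-1}$.  By Step 1 there is a set $F=\{j_1<j_2<\cdots\}$, with gaps
at least $b$, such that no product $y_{j_1}\cdots y_{j_m}$ lies in $P^+$.

Let $\ga=st^n$ satisfy $(g,b,F)$ with the set $Q$, and suppose $v\in V$ has
finite $\ga$-orbit.  Let $c\in Q$, $c\ge0$.  Choose a large $N$ with
$\ga^Nv=v$.  Since $x\in J$, we have $x_{c-nN}v=0$.  By (\ref{pattern}),
$$\ga^Nx_{c-nN}\ga^{-N}=\Sigma(N)x_c\Sigma(N)^{-1}=y_c,$$
so $y_cv=0$.  Since $Q$ is periodic, there is $m$ such that $Q$ meets every
translate of $\{j_1,\dots,j_m\}$.  The factors of $z=y_{j_1}\cdots y_{j_m}$
commute, and for every large $i$ one factor of $z_i$ kills $v$.  Hence
$z\in J^+(v)\subset P^+$, a contradiction.
\end{proof}

\begin{lemma}\label{caseB}
Suppose $P^+=I$.  Then there are two requirements such that no special element
satisfying both has a finite orbit through a vector of $V$.
\end{lemma}

\begin{proof}
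By Lemma \ref{ends}, $P^-=I$ too.  So each $u\in U$ is killed by $a_j$ for all
large $|j|$.

The submodule generated by $V$ is generated by some $v_1,\dots,v_r\in V$.
Passing to powers, we may assume that these are fixed by special elements of
$Lt^p$, for a single $p$.  Modulo $U$, the $v_i$ are fixed by $L$, hence by
$t^p$.  So every $v\in V$ is congruent modulo $U$ to an integer combination of
the vectors $t^cv_i$, $0\le c<p$.  In particular $t^pv-v\in U$, which gives
\begin{equation}\label{per}
a_{j+p}v=t^pa_jv\quad\text{for all large }|j|.
\end{equation}

Next we show that there is $\rho\ge3$, independent of $v\in V$, such that for
all sufficiently large $j$ (depending on $v$),
\begin{equation}\label{loc}
a_ia_jv=0\quad\text{whenever }|i-j|\ge\rho.
\end{equation}
By the congruence above it suffices to do this for each generator
$v'\in\{v_1,\dots,v_r\}$.  Let the special element $\delta\in Lt^p$ fix $v'$.
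There is $B\geq 1$ such that the vectors $a_jv'\in U$, $0\le j<p$, are fixed by
$\Alt(-\infty,-Bp)$ and by $\Alt[Bp,\infty)$.  For $N\ge0$ we have
$a_{j+Np}v'=\delta^Na_jv'$, and $\delta^N$ maps these two half-lines onto their
translates by $Np$.  So $\rho=(B+1)p+3$ works for $v'$.

Let $\ga=st^n$ satisfy $(1,4\rho,p\Z)$ and $(\tau_{2\rho}^{-1},4\rho,p\Z)$,
with sets $Q_1$ and $Q_2$.  Suppose $v\in V$ has finite $\ga$-orbit.  Take any
residue class modulo $p$, and large $c_1\in Q_1$ and $c_2\in Q_2$ in this
class.  Then take $N$ with $\ga^Nv=v$, so large that $c_1-nN$ and $c_2-nN$ are
large and negative.  Put
$$d=t^{nN}v-v=(\Sigma(N)^{-1}-1)v.$$
We have $a_it^{nN}v=t^{nN}a_{i-nN}v$.  Using (\ref{per}) at both ends of $\Z$,
we get
\begin{equation}\label{compare}
a_{c_2+k}\,d=t^{c_2-c_1}a_{c_1+k}\,d\qquad(0\le k<4\rho).
\end{equation}

Let $c$ be $c_1$ or $c_2$, let $j=c+2\rho$, and let $|i-j|<\rho$.  By
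(\ref{pattern}), $\Sigma(N)^{-1}$ equals $\sigma$ if $c=c_1$ and $\sigma\tau_j$
if $c=c_2$, for some $\sigma\in\Alt(-\infty,c)\cdot\Alt[c+4\rho,\infty)$.  The
element $\sigma$ commutes with $a_i$, and by (\ref{loc}) it fixes $a_iv$ and
$a_jv$.  Therefore
$$a_id=0\ \text{ if }c=c_1,\qquad a_id=a_ia_jv\ \text{ if }c=c_2 .$$
Now (\ref{compare}) gives $a_ia_jv=0$ for $j=c_2+2\rho$ and $|i-j|<\rho$.  By
(\ref{loc}) the same holds for all other $i$.  So $a_jv$ is fixed by $L$.

This holds for arbitrarily large $j$ in each residue class modulo $p$, hence by
(\ref{per}) for all large $j$.  Thus $Ixv=0$ for every $x\in I$ supported far
enough to the right.  Conjugating by powers of $\ga$ that fix $v$, we get
$Ixv=0$ for all $x\in I$.  So $Iv=I^2v=0$, contrary to $v\in V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
A vector with finite orbit under a special element is special.  So we may
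replace $M$ by the submodule generated by its special vectors.  By
Lemma \ref{acc}, there are submodules $J_0^\pm$ of $I$, with $I/J_0^\pm$
Noetherian, that lie in $J^\pm(u)$ for every vector $u$ of every quotient
of $M$.

In a non-zero quotient of $M$ we can therefore choose $u\ne0$ for which the
pair $(J^+(u),J^-(u))$ is maximal.  This pair is then constant on the non-zero
vectors of the submodule generated by $u$.  Since $M$ is Noetherian, we obtain
a series $0=M_0\subset M_1\subset\dots\subset M_q=M$ such that $J^+$ and $J^-$
are constant on the non-zero vectors of each factor.

Apply Lemma \ref{caseA} or Lemma \ref{caseB} to $U=M_k/M_{k-1}$ in $M/M_{k-1}$,
for each $k$ for which the set $V$ is non-empty.  By Lemma \ref{layout}, some
special $\ga$ satisfies all the resulting requirements.  Suppose $v\in M$ has
finite $\ga$-orbit and $Iv\ne0$.  Let $k$ be least with $Iv\subset M_k$.  The
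image of $v$ in $M/M_{k-1}$ lies in the corresponding set $V$, a contradiction.
\end{proof}

\subsection{Compact groups}

\begin{proof}[Proof of Theorem \ref{alt}]
Let $A$ and $X$ be as in Section 2.  We first replace $X$ by a Noetherian
module.  By Lemma \ref{width}, $\Ga Z(\Ga)$ has finitely many orbits in $X$.
So the stabilizers in $\Ga$ of points of $X$ are conjugate to finitely many
subgroups $H_1,\dots,H_m$.  These have infinite index by Lemma \ref{crit}.

Since $\Ga$ is finitely generated, submodules of finite index in the cyclic
module $\F_2[\Ga/H_i]$ are finitely generated.  By Zorn's Lemma this module has
an infinite quotient $M_i$ in which every non-zero submodule has finite index.
Then $M_i$ is Noetherian.  It has no non-zero finite submodule, so $\Ga$ has no
finite orbit in $M_i\setminus\{0\}$.  Every coset of $H_i$ maps to a generator
of $M_i$, which is non-zero.

By Lemma \ref{crit} it now suffices to find $\ga\in\Ga$ having no non-zero
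vector with finite orbit in
$$M=A\oplus M_1\oplus\dots\oplus M_m .$$
We know that $\Ga$ has no such vector.  If $\ga$ is special, then
$\langle L,\ga^N\rangle$ has finite index in $\Ga$ for every $N\geq1$.  So it is
enough to verify the conclusion of Proposition \ref{key} for $M$.  If $\Ga$ has
DCC, then $M$ is Noetherian and we are done.

Suppose $Z(\Ga)$ has DCC.  We show that $L$ acts trivially on $A$; then
Proposition \ref{key}, applied to $\bigoplus M_i$, finishes the proof.  As $A$
is Noetherian over $Z(\Ga)$, the kernels of multiplication by $2^k$ are
eventually constant.  So $A$ has a finite $\Ga Z(\Ga)$-invariant series such
that, on each factor $W$, multiplication by $q$ is injective for $q=2$ or for
$q=3$.

Let $u$ be the uniform dimension of $W$ over $Z(\Ga)$, and let $E\subset L$ be
elementary abelian of order $q^{u+1}$.  The primitive idempotents of
$\Z[1/q][E]$ split $W[1/q]$ into $Z(\Ga)$-submodules, on each of which $E$ acts
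through a quotient of order at most $q$.  Each non-zero summand meets $W$
non-trivially, so there are at most $u$ of them.  Hence a non-trivial element
of $E$ acts trivially on $W$, and by simplicity so does $L$.  Thus a power of
$I$ kills $A$.  As $I^2=I$, we get $IA=0$.
\end{proof}

\begin{remark}
In Theorem \ref{alt}, DCC cannot be weakened to finite width.  Let $A$ be the
module of functions $\Z\to\F_2$ that are periodic near each end, taken modulo
constants.  Applying $\sigma-1$, for a suitable double transposition $\sigma$,
shows that every non-zero submodule contains the indicator of a two-point set,
hence of $\{0,1\}$.  So the dual action has width one.  It is ergodic, since
$L$ fixes no non-zero vector.  For any $\ga\in\Ga$, the indicator of an orbit
of $\ga^2$ on $\Z$ is a non-zero vector fixed by $\ga^2$, so $\ga$ is not
ergodic.  We do not know whether condition (2) of Theorem \ref{lin} implies
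virtual nilpotency for all finitely generated groups.
\end{remark}

\end{document}
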